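# A short proof of the Müller–Penrose theorem on Cheeger constants of random geometric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller and Penrose proved that the rescaled Cheeger constant of a random geometric graph on a Lipschitz domain converges almost surely to that of the domain whenever $r_n\to0$ and $nr_n^d\gg\log n$. We give a short proof of the full theorem from Bernstein's inequality and textbook facts about functions of bounded variation. The lower bound rests on three identities for the local proportion of sample points on one side of a cut.

## 1. The theorem

We assume the following throughout.

- $D\subset\mathbb R^d$, $d\ge2$, is a nonempty, bounded, connected open set with Lipschitz boundary.
- $\nu=\rho\,dx$ is a probability measure on $D$, where $\rho$ is continuous and $0<\inf_D\rho\le\sup_D\rho<\infty$. We put $\rho=0$ outside $D$.
- $\phi:[0,\infty)\to[0,\infty)$ is nonincreasing, and $\sigma:=\int_{\mathbb R^d}\phi(|z|)|z_1|\,dz$ is positive and finite.
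- $r=r_n$ satisfies $r\to0$ and $nr^d/\log n\to\infty$.

Let $X_1,X_2,\dots$ be independent with law $\nu$. Put $\mathcal X_n=\{X_1,\dots,X_n\}$ and $\phi_{ij}=\phi(|X_i-X_j|/r)$. For $Y\subset\mathcal X_n$ define
$$
\operatorname{Cut}_n(Y)=\sum_{X_i\in Y}\ \sum_{X_j\in\mathcal X_n\setminus Y}\phi_{ij},\qquad
\operatorname{Vol}_1(Y)=\#Y,\qquad
\operatorname{Vol}_2(Y)=\sum_{X_i\in Y}\ \sum_{j\le n,\ j\ne i}\phi_{ij}.
$$
The weighted perimeter of a Borel set $A\subset D$ is
$$
P(A)=\sup\Big\{\int_A\operatorname{div}\Phi\,dx:\ \Phi\in C^1_c(D;\mathbb R^d),\ |\Phi|\le\rho^2\Big\}.
$$
Fix $v\in\{1,2\}$, and let $\beta(t)$ be either $\min(t,1-t)$ or $t(1-t)$. Define the normalised volumes
$$
m_n(Y)=\frac{\operatorname{Vol}_v(Y)}{\operatorname{Vol}_v(\mathcal X_n)},\qquad
m(A)=\frac{\int_A\rho^v\,dx}{\int_D\rho^v\,dx},
$$
both regarded as probability measures on $D$. The Cheeger constants are
$$
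H_n=\min_{\emptyset\ne Y\subsetneq\mathcal X_n}\frac{\operatorname{Cut}_n(Y)}{\beta(m_n(Y))},\qquad
H=\inf_{0<m(A)<1}\frac{P(A)}{\beta(m(A))}.
$$
The four choices of $(v,\beta)$ give the four functionals $\mathrm{CHE}_{v,b}$ of [MP]. Cutting $D$ by a hyperplane shows that $H<\infty$.

**Theorem** ([MP, Theorem 2.1]). *Almost surely,*
$$
\lim_{n\to\infty}\frac{H_n}{n^2r_n^{d+1}}=\frac\sigma2\,H .
$$

In [MP] it is also assumed that $\phi$ is positive and continuous near $0$. We use only the consequence $\sigma>0$.

## 2. Earlier proofs, and what is new

Arias-Castro, Pelletier and Pudlo [APP] proved convergence when the minimum is restricted to a class of regular cuts. García Trillos, Slepčev, von Brecht, Laurent and Bresson [GSBLB] treated all cuts for $v=1$, assuming $nr^2\gg(\log n)^{3/2}$ when $d=2$. Their proof uses $\infty$-optimal matching estimates. It also uses the compactness and $\Gamma$-convergence theorem for nonlocal total variation of García Trillos and Slepčev [GS, Theorem 4.1].

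Müller and Penrose [MP] proved the full theorem. They replaced matching by a partition into boxes and a procedure that recolours mixed boxes. They still use [GS, Theorem 4.1], and for the upper bound they invoke the $U$-statistic estimates of [GSB].

The simplest earlier route that I know is due to Caroccia, Chambolle and Slepčev [CCS]. They work with Mumford–Shah functionals, and point out that their method also applies to total variation and is simpler than that of [MP]. For the present theorem, that route has four stages:

1. Bin the sample and construct a transport map to it from an auxiliary density.
2. Use the map to compare the graph energy with a nonlocal continuum energy.
3. Apply [GS, Theorem 4.1], whose compactness part extends functions across $\partial D$ with control of the nonlocal energy.
4. Pass to balanced cuts as in [GSBLB], with additional work for $v=2$.

García Trillos, Murray and Thorpe [GMT] use an auxiliary density and nonlocal estimates to obtain rates on closed manifolds. The recent compactness results of Mercer and van Gennip [MG] also use transport maps and nonlocal extension operators.

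**What is new here is the proof.** It uses no boxes, recolouring, transport maps or $U$-statistics. It quotes no theorem about nonlocal functionals or random graphs.

We smooth the two sides of a cut into densities $p$ and $q$, and put $u=p/(p+q)$. The numerators of $\nabla u$, of $u(1-u)$ and of $u(y)-u(x)$ are all bilinear in $(p,q)$, so each is a sum over cut edges. The first gives compactness on all of $D$, with no separate treatment of the boundary. The second shows that the limit is the indicator of a set of positive measure. The third gives the sharp constant.

Several ingredients are familiar. The function $u$ is the Nadaraya–Watson estimator of the cut, and normalised kernel interpolation is used for graph Laplacians in [BIK, CGL]. Compactness by mollification at the interaction scale goes back to [AB]. Treating each direction separately and then applying Fatou's lemma is standard for nonlocal energies; see [Go]. The upper bound uses the level-set rounding familiar from Cheeger's inequality.

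## 3. Standard facts and notation

We write $c,C$ for positive constants independent of $n$ and of the spatial variables. Estimates are asserted for large $n$. Besides the strong law of large numbers, we use the following standard facts.

**(F1) Bernstein's inequality.** If $S$ is a sum of independent variables with values in $[0,M]$, then for $s>0$,
$$
\mathbb P(|S-\mathbb ES|\ge s)\le2\exp\Big(-\frac{s^2}{2M(\mathbb ES+s)}\Big).
$$

**(F2) Interior cones.** We have $|D\cap B(x,s)|\ge cs^d$ for all $x\in D$ and $0<s\le1$.

**(F3) Rellich's theorem.** A bounded sequence in $W^{1,1}(D)$ has a subsequence converging in $L^1(D)$ and almost everywhere to a function in $BV(D)$ [AFP, Theorem 3.23].

**(F4) Smooth approximation.** For $u\in BV(D)$ there are $f_k\in C_c^\infty(\mathbb R^d)$ with $f_k\to u$ in $L^1(D)$ and $\int_Dg|\nabla f_k|\,dx\to\int_Dg\,d|\nabla u|$ for every bounded continuous $g$ on $D$. This is [AFP, Theorem 3.9 and Proposition 3.15], together with the density of $C_c^\infty(\mathbb R^d)$ in $W^{1,1}(D)$.

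**(F5) Duality.** For a finite signed or vector measure $\mu$ on $D$,
$$
\int\rho^2\,d|\mu|=\sup\Big\{\int\psi\cdot d\mu:\ \psi\in C_c^1(D),\ |\psi|\le\rho^2\Big\}.
$$
With $C_c$ in place of $C_c^1$, this is the usual dual formula for the total variation of $\rho^2\mu$. Mollifying $(1-\varepsilon)\psi$ gives the stated form.

Since $\rho$ is bounded above and below, $P(A)<\infty$ exactly when $1_A\in BV(D)$. In that case (F5) gives $P(A)=\int\rho^2\,d|\nabla1_A|$.

Let $\nu_n$ be the uniform probability measure on $\mathcal X_n$, and put
$$
E_n(f)=\frac1{n^2r^{d+1}}\sum_{i,j\le n}\phi_{ij}\,|f(X_i)-f(X_j)|,\qquad
h_n=\frac{2H_n}{n^2r^{d+1}}=\min_{\emptyset\ne Y\subsetneq\mathcal X_n}\frac{E_n(1_Y)}{\beta(m_n(Y))}.
$$
We must show that $h_n\to\sigma H$ almost surely.

Let $\delta>0$ be rational with $\phi(2\delta)>0$. Since $\sigma>0$, every small rational $\delta>0$ qualifies. Choose an even $C^1$ probability density $\eta$ supported in $B(0,\delta)$ with $\eta(0)>0$, and set
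$$
\eta_r(x)=r^{-d}\eta(x/r),\qquad \rho_n(x)=\frac1n\sum_{j\le n}\eta_r(x-X_j).
$$
By (F2),
$$
\int_D\eta_r(x-y)\,dy\ge c\qquad\text{for all }x\in D. \tag{1}
$$

For sets $S_n\subset D$ and a bounded continuous $g$ on $D$, write "$g_n\Rightarrow g$ on $S_n$" if $\sup_{S_n}|g_n|=O(1)$ and $\sup_{S_n\cap K}|g_n-g|\to0$ for every compact $K\subset D$. Almost surely, $\nu_n(D\setminus K)\to\nu(D\setminus K)$ for every $K$ in a fixed compact exhaustion of $D$. On that event, simultaneously for all $g_n$ and $g$,
$$
g_n\Rightarrow g\ \text{ on }\mathcal X_n\qquad\text{implies}\qquad\int|g_n-g|\,d\nu_n\to0. \tag{2}
$$

## 4. Three kernel sums

**Lemma.** *Fix $\delta$ and $f\in C_c^\infty(\mathbb R^d)$. Almost surely:*

**(a)** *$\rho_n\Rightarrow\rho$ on $D$, and $\rho_n\ge c$ on $D$ for large $n$.*

**(b)** *$m_n=w_n\nu_n$ with $w_n\Rightarrow w$ on $\mathcal X_n$, where $w=dm/d\nu=\rho^{v-1}/\int_D\rho^v\,dx$.*

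**(c)** *$E_n(f)\to\sigma\int_D|\nabla f|\rho^2\,dx$.*

*Proof.* Consider
$$
G_n(x)=\frac1{nr^d}\sum_{j\le n}k_n\Big(x,\frac{X_j-x}r\Big),\qquad
\overline G_n(x)=\mathbb E\,G_n(x)=\int k_n(x,z)\rho(x+rz)\,dz,
$$
for the three kernels
$$
k_n(x,z)=\eta(z),\qquad \phi(|z|),\qquad \phi(|z|)\,\frac{|f(x+rz)-f(x)|}{r}.
$$
Each kernel lies between $0$ and $C(1+|z|)\phi(|z|)$. This majorant is integrable. It is also bounded, because monotonicity gives $t^{d+1}\phi(t)\le C\sigma$. Dominated convergence along any sequence $x_n\to x\in D$ shows that $\overline G_n\Rightarrow G$ on $D$, where respectively
$$
G=\rho,\qquad \rho\int\phi(|z|)\,dz,\qquad \sigma|\nabla f|\rho .
$$
The third limit uses the rotation invariance $\int\phi(|z|)|e\cdot z|\,dz=\sigma|e|$.

For $x\in D$ and fixed $\varepsilon\in(0,1)$, (F1) gives
$$
\mathbb P\big(|G_n(x)-\overline G_n(x)|\ge\varepsilon\big)\le2\exp(-c\varepsilon^2nr^d),
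$$
which decays faster than every power of $n$. The same bound holds at $x=X_i$, with $2\varepsilon$ on the left. Indeed, condition on $X_i$ and replace the $i$th summand by one using an independent sample point; this changes $G_n$ by at most $C/(nr^d)$.

Let $N_n\subset D$ be a deterministic $n^{-2}$-net of $D$ with $O(n^{2d})$ points. By the union bound and the Borel–Cantelli lemma, almost surely
$$
\max_{\mathcal X_n\cup N_n}|G_n-\overline G_n|\to0 .
$$

For the first kernel, $G_n=\rho_n$. Both $G_n$ and $\overline G_n$ have Lipschitz constant at most $Cr^{-d-1}=o(n^2)$, so their difference tends to zero uniformly on $D$. Since $\overline G_n\ge c$ on $D$ by (1), this proves (a).

For each kernel we have $G_n\Rightarrow G$ on $\mathcal X_n$. Hence $\int G_n\,d\nu_n\to\int G\,d\nu$ by (2) and the strong law. For the third kernel this is (c). For the second kernel,
$$
\frac{\operatorname{Vol}_2(\{X_i\})}{nr^d}=G_n(X_i)-\frac{\phi(0)}{nr^d},
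$$
and dividing by the average over $i$ gives (b) for $v=2$. For $v=1$ we have $w_n=w=1$. ∎

By (a), for large $n$ every vertex has another vertex within distance $\delta r$. So all degrees are positive, and no denominator in the definition of $H_n$ vanishes.

## 5. The upper bound

Fix $A$ with $0<m(A)<1$ and $P(A)<\infty$, and fix $f\in C_c^\infty(\mathbb R^d)$. For real $a,b$,
$$
\int_0^1|1_{\{a>t\}}-1_{\{b>t\}}|\,dt\le|a-b| .
$$
We use this in the first and last steps below. We also use that $\beta$ is $1$-Lipschitz with $\beta(0)=\beta(1)=0$:
$$
E_n(f)\ \ge\ \int_0^1E_n(1_{\{f>t\}})\,dt
\ \ge\ h_n\int_0^1\beta\big(m_n(f>t)\big)\,dt
\ \ge\ h_n\Big(\beta(m_n(A))-\int|f-1_A|\,dm_n\Big).
$$
By (b), (2) and the strong law, $\int g\,dm_n\to\int g\,dm$ almost surely for each fixed bounded Borel $g$. Together with (c), this gives almost surely
$$
\limsup_n h_n\le\frac{\sigma\int_D|\nabla f|\rho^2\,dx}{\beta(m(A))-\int|f-1_A|\,dm},
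$$
provided the denominator is positive. Let $f$ run through the approximations to $1_A$ given by (F4). Then let $A$ run through a minimising sequence for $H$. Only countably many null sets occur, so almost surely
$$
\limsup_nh_n\le\sigma H. \tag{3}
$$

## 6. The lower bound

Fix an outcome for which (2), (3) and (b) hold, and for which (a) holds for each of the countably many $\delta$. The rest of the proof is deterministic.

Fix $\delta$; constants may depend on it. Pass to a subsequence along which $h_n$ tends to $\ell:=\liminf_nh_n$. Let $Y_n$ attain the minimum defining $h_n$. Taking complements if necessary, assume $m_n(Y_n)\le\frac12$. Since $\beta(t)\le t$, (3) gives
$$
E_n(1_{Y_n})=h_n\,\beta(m_n(Y_n))\le C\,m_n(Y_n). \tag{4}
$$

Call the points of $Y_n$ black and the other points of $\mathcal X_n$ white. Define
$$
p(x)=\frac1n\sum_{X_i\text{ black}}\eta_r(x-X_i),\qquad
q(x)=\frac1n\sum_{X_j\text{ white}}\eta_r(x-X_j).
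$$
Then $p+q=\rho_n$, and $c\le\rho_n\le C$ on $D$ by (a). So the local proportion of black points, $u_n=p/\rho_n$, is a $C^1$ function from $D$ to $[0,1]$. It satisfies
$$
\nabla u_n=\frac{q\nabla p-p\nabla q}{\rho_n^2},\qquad
u_n(1-u_n)=\frac{pq}{\rho_n^2},\qquad
u_n(y)-u_n(x)=\frac{p(y)q(x)-p(x)q(y)}{\rho_n(x)\rho_n(y)}. \tag{5}
$$

### Step 1. The cut controls $u_n$

Let $N(x)$ be the number of black–white pairs with both points in $B(x,\delta r)$. Both $\eta_r$ and $r|\nabla\eta_r|$ are at most $Cr^{-d}1_{B(0,\delta r)}$. The first two identities in (5) therefore give
$$
|\nabla u_n|+\frac{u_n(1-u_n)}r\le\frac{C\,N}{n^2r^{2d+1}}\qquad\text{on }D.
$$
Each pair is counted on a set of volume at most $Cr^d$. A pair that is counted at all is a cut edge of weight at least $\phi(2\delta)>0$. Thus $\int N\,dx\le Cr^d\operatorname{Cut}_n(Y_n)$, and
$$
\int_D\Big(|\nabla u_n|+\frac{u_n(1-u_n)}r\Big)dx\le C\,E_n(1_{Y_n}). \tag{6}
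$$

### Step 2. The limit is a set of positive measure

Put $t_n=\int_Du_n\,dx\le|D|$. Using (a), (1) and (b) in turn,
$$
t_n\ge c\int_Dp\,dx\ge c\,\nu_n(Y_n)\ge c\,m_n(Y_n)>0 .
$$
So by (4) and (6), the functions $U_n=u_n/t_n$ satisfy
$$
\int_DU_n\,dx=1,\qquad\int_D|\nabla U_n|\,dx\le C,\qquad\int_DU_n(1-u_n)\,dx\le Cr .
$$
By (F3), we may pass to a further subsequence along which $t_n\to t$ and $U_n\to U\in BV(D)$, in $L^1(D)$ and almost everywhere. Then $u_n\to tU$ almost everywhere, and Fatou's lemma gives $U(1-tU)=0$ almost everywhere.

Put $A=\{U>0\}$. Then $tU=1_A$ almost everywhere, and $A$ has positive measure because $\int_DU\,dx=1$. Hence
$$
u_n\to1_A\ \text{ a.e. in }D,\qquad1_A\in BV(D),\qquad m(A)>0. \tag{7}
$$

### Step 3. The volumes converge

Let $g$ be bounded and continuous on $D$, and extend it by zero. Then $\eta_r*g\Rightarrow g$ on $D$. Also $p=u_n\rho_n\to1_A\rho$ boundedly and almost everywhere on $D$. So by (2),
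$$
\int_{Y_n}g\,d\nu_n=\int_{Y_n}\eta_r*g\,d\nu_n+o(1)=\int_Dgp\,dx+o(1)\longrightarrow\int_Ag\,d\nu. \tag{8}
$$
Taking $g=w$ and using (b) and (2), we obtain
$$
m_n(Y_n)\to m(A)\in(0,\tfrac12]. \tag{9}
$$

### Step 4. The sharp constant

For $z\in\mathbb R^d$ put
$$
J_n(z)=\frac1r\int_{\mathbb R^d}\big(p(x+rz)q(x)+p(x)q(x+rz)\big)\,dx .
$$
If $x\in B(X_i,\delta r)$ and $y\in B(X_j,\delta r)$, then $\phi(|x-y|/r+2\delta)\le\phi_{ij}$ by monotonicity. Expanding $p(x)q(y)$ over black–white pairs and using $\int\eta_r=1$, we get
$$
\int\phi(|z|+2\delta)J_n(z)\,dz
=\frac2{r^{d+1}}\iint\phi\Big(\frac{|x-y|}r+2\delta\Big)p(x)q(y)\,dx\,dy\le E_n(1_{Y_n}). \tag{10}
$$

Write $\nabla1_A=\theta\,|\nabla1_A|$ with $|\theta|=1$. Fix $z$, and fix $\psi\in C_c^1(D)$ with $|\psi|\le\rho^2$. For large $n$ we have $x+rz\in D$ whenever $x\in\operatorname{supp}\psi$. By (a), $\rho_n(x)\rho_n(x+rz)/\rho(x)^2\to1$ uniformly for such $x$. The third identity in (5), followed by (7), now gives
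$$
\begin{aligned}
(1+o(1))\,J_n(z)&\ge\int_{\operatorname{supp}\psi}\psi(x)\,\frac{u_n(x+rz)-u_n(x)}r\,dx\\
&=\int_Du_n(x)\,\frac{\psi(x-rz)-\psi(x)}r\,dx\\
&\longrightarrow-\int_Az\cdot\nabla\psi\,dx=\int\psi\,(z\cdot\theta)\,d|\nabla1_A| .
\end{aligned}
$$
Taking the supremum over $\psi$ and using (F5),
$$
\liminf_nJ_n(z)\ge\int|z\cdot\theta|\,\rho^2\,d|\nabla1_A| .
$$
Put $\sigma_\delta=\int\phi(|z|+2\delta)|z_1|\,dz$. By (10), Fatou's lemma, Tonelli's theorem and rotation invariance,
$$
\liminf_nE_n(1_{Y_n})\ge\int\Big(\int\phi(|z|+2\delta)\,|z\cdot\theta|\,dz\Big)\rho^2\,d|\nabla1_A|=\sigma_\delta P(A). \tag{11}
$$

### Conclusion

By (9) and (11),
$$
\ell=\lim_n\frac{E_n(1_{Y_n})}{\beta(m_n(Y_n))}\ \ge\ \sigma_\delta\,\frac{P(A)}{\beta(m(A))}\ \ge\ \sigma_\delta H. \tag{12}
$$
The monotone function $\phi$ has only countably many discontinuities, so $\sigma_\delta\uparrow\sigma$ as $\delta\downarrow0$ by monotone convergence. Since $\ell$ does not depend on $\delta$, we get $\liminf_nh_n\ge\sigma H$. With (3), this proves the theorem. ∎

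## 7. A by-product: convergence of optimal cuts

The same argument gives [MP, Theorem 2.2].

**Corollary.** *Almost surely, every subsequence of any sequence of minimisers $Y_n$ has a further subsequence along which $\nu_n|_{Y_n}\to\nu|_A$ weakly, for some set $A$ attaining $H$.*

*Proof.* Almost surely $\nu_n\to\nu$ weakly. So, after passing to a subsequence and taking complements, we may assume $m_n(Y_n)\le\frac12$. For one value of $\delta$, Steps 1–3 give a further subsequence and a set $A$ satisfying (8), which is the asserted weak convergence.

Repeat Steps 1–4 along this subsequence with any other $\delta$. By (8), the resulting set equals $A$ up to a null set. Thus (12), with $\ell=\sigma H$, gives $\sigma H\ge\sigma_\delta P(A)/\beta(m(A))$ for every $\delta$. Letting $\delta\downarrow0$ shows that $A$ attains $H$. ∎
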